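\documentclass{article}
\usepackage{jheppub}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\pd{\partial}
\def\m{\mu}
\def\n{\nu}
\def\e{\epsilon}
\def\l{\lambda}
\def\wl{\widetilde{\lambda}}
\DeclareMathOperator{\tr}{tr}

\title{\boldmath Unimodular Trees versus Einstein Trees at Any Multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{In the minimal gauge, the tree diagrams of Unimodular Gravity and of General Relativity are shown to coincide one by one, for any number of gravitons, if and only if one of the two helicities is carried by at most two gravitons. We also find when the double and triple poles of the unimodular propagator can be traded for local vertices. For arbitrary polarizations this is possible through five gravitons, and no parity-even choice of vertices extends it to six. In four dimensions, a chiral action for a traceless graviton with a simple-pole propagator gives all the MHV and NMHV tree amplitudes.}

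\begin{document}
\maketitle

\section{Introduction}

Unimodular Gravity (UG) is obtained from General Relativity (GR) by freezing the determinant of the metric. In $n\geq4$ dimensions its Weyl invariant action is
\be
S_{UG}[g]=S_{GR}\big[|g|^{-1/n}g\big],\qquad S_{GR}[g]=-\frac{2}{\kappa^2}\int d^nx\,\sqrt{|g|}\,R .
\ee
Only the volume preserving diffeomorphisms remain as symmetries. As a result the covariant graviton propagator has double and triple poles \cite{Quantum}.

Alvarez, Gonz\'alez-Mart\'{\i}n and Mart\'{\i}n \cite{Trees} computed the maximally helicity violating (MHV) tree amplitudes of UG with three, four and five gravitons; see also \cite{Burger} for up to four. With the reference spinors of the minimal gauge, they found that each diagram equals its GR counterpart and that the higher poles never contribute. They left the second fact unexplained.

The complete amplitudes are by now better understood. On-shell constructibility has been used to argue that all the tree amplitudes of the two theories agree \cite{Taming,Status}, and there are formal path integral proofs of perturbative equivalence \cite{Fiol,deBrito}. These arguments concern sums of diagrams. They do not say which individual diagrams agree, nor whether the higher poles are needed to get the sum right. We know of no result on these two questions beyond the five-graviton computation of \cite{Trees}.

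This paper answers them as follows. Let $N_\pm$ be the number of gravitons of helicity $\pm2$, and $N=N_++N_-$.
\begin{enumerate}
\item If $\min(N_+,N_-)\leq2$, every tree diagram in the minimal gauge is the same in UG and in GR, for all $N$. It is given by the closed formula \eqref{closed}, and the higher poles drop out of it.
\item If $\min(N_+,N_-)\geq3$, some diagram of UG has a genuine higher pole and so differs from that of GR. This holds in every linear covariant gauge and in every parametrization of the metric without derivatives.
\item There is a local action for a traceless graviton, with a simple-pole propagator, that gives all the Einstein trees with $N\leq5$ for arbitrary polarizations. No such action with parity-even vertices gives all those with $N\leq6$. If it is right at three and four points, it is wrong in every sector with $\min(N_+,N_-)\geq3$, and the six-point error has the universal limit \eqref{error}.
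\item In four dimensions there is a local, Lorentz invariant, chiral action for a traceless graviton, with a simple-pole propagator, that gives all the Einstein trees with $N_-\leq3$ in the minimal gauge, for all $N$.
\end{enumerate}
Appendix B of \cite{Trees} showed that the higher poles are needed for the Newtonian potential between massive sources. The third result shows that pure gravity needs them too, from six gravitons onwards.

\section{Feynman rules}

We use the signature $(+,-,\dots,-)$, complex incoming momenta and $g_{\m\n}=\eta_{\m\n}+\kappa h_{\m\n}$. A dot denotes complete contraction with $\eta$. For a symmetric tensor $T$, $kT$ is the vector $k_\m T^{\m\n}$ and $kTk$ is the scalar $k_\m k_\n T^{\m\n}$. Juxtaposed vectors denote their tensor product.

The most general covariant propagator $iG(k)$ of a two-derivative action, with the graviton canonically normalized, is given by
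\begin{align}
k^2\;T\cdot G\cdot T'={}&T\cdot T'+a\,\tr T\,\tr T'+\frac{b}{k^2}\big(kTk\,\tr T'+\tr T\,kT'k\big)\nonumber\\
&+\frac{c}{k^4}\,(kTk)(kT'k)+\frac{d}{k^2}\,(kT)\cdot(kT').\label{prop}
\end{align}
GR in the de Donder gauge has $a=-1/(n-2)$ and $b=c=d=0$. The propagator of UG used in \cite{Trees}, with Weyl gauge parameter $\alpha$, has
\be\label{ugprop}
a=-\frac1{n-2}+\frac1{\alpha^2n^2},\qquad b=\frac2{n-2},\qquad c=-\frac{2n}{n-2},\qquad d=0 .
\ee
Other gauges may have $d\neq0$. The sources that couple consistently to linearized UG are traceless and obey $kT=Xk$ for some scalar $X$. Their exchange amplitude is $(T\cdot T'+(c+d)XX')/k^2$, and it is gauge independent. Hence every linear covariant gauge of UG has
\be\label{cd}
c+d=-\frac{2n}{n-2}\neq0 .
\ee

We write vertices as $iV$ and amplitudes as $iM$. The explicit vertices will not be needed. By \emph{two-derivative rules} we mean any set of Feynman rules such that
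\begin{itemize}
\item the propagator has the form \eqref{prop};
\item the vertices are Bose symmetric polynomials built from $\eta$ and exactly two momenta;
\item the on-shell three-point amplitude is that of GR, equation \eqref{M3} below.
\end{itemize}
Both GR and UG are of this kind. Indeed, $|g|^{-1/n}g=\eta+\kappa h+O(h^2)$ for traceless $h$, and a nonlinear term in the parametrization changes the cubic vertex only by a multiple of the linear field equation. For the same reason any covariant parametrization $g=\eta+\kappa h+O(h^2)$ without derivatives is allowed.

A subtree with one amputated leg, of momentum $k$, defines a current $J$ and a field $h=-G(k)\cdot J$. The current is the last vertex of the subtree, contracted with the fields that enter it. A complete diagram equals $i\,h_r\cdot J$, where $h_r$ is the polarization of any chosen leg $r$ and $J$ is the current of the rest. Summing over all the subtrees with a given set $P$ of external legs gives the Berends--Giele current $J_P$ and the field $h_P$ \cite{BG}. The $h_P$ are the multilinear terms of the perturbative solution of the field equations generated by the external plane waves.

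\section{Spinor helicity formalism and the minimal gauge}

In four dimensions $p_i=\l_i\wl_i$, and the graviton polarizations are $\e_i\e_i$. Let graviton $1$ have negative helicity and graviton $N$ positive helicity. The minimal gauge \cite{Minimal,Trees} is the choice of reference spinors
\be
\e_i^+\propto\frac{\l_1\wl_i}{\langle1i\rangle},\qquad \e_j^-\propto\frac{\l_j\wl_N}{[jN]} .
\ee
What matters for us is its geometry. The planes
\be
W=\{\l_1\widetilde\m\},\qquad \widetilde W=\{\m\wl_N\},
\ee
with $\m$ and $\widetilde\m$ arbitrary, are totally null: any two vectors of the same plane are orthogonal. The plane $W$ contains $\e_1^-$ and all the $\e_i^+$. The plane $\widetilde W$ contains $\e_N^+$ and all the $\e_j^-$. The null vector $q=\l_1\wl_N$ lies in both.

\section{The three graviton vertex}

A cubic vertex is determined by its values on tensors $h_i=\e_i\e_i$ with unconstrained $\e_i$. It is a polynomial in $\e_i^2$, $p_i^2$ and
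\be
e_{ij}=\e_i\cdot\e_j,\qquad f_i=\e_i\cdot p_i,\qquad z_i=\tfrac12\,\e_i\cdot(p_{i+1}-p_{i+2}),
\ee
with labels taken modulo three. Put $y_1=z_1e_{23}$ and cyclically. The Einstein amplitude is
\be\label{M3}
M_3=-\kappa\,(y_1+y_2+y_3)^2 .
\ee

The only two-derivative monomials free of $\e_i^2$, $f_i$ and $p_i^2$ are the $y_iy_j$. Bose symmetry leaves the two combinations $\sum y_i^2$ and $\sum_{i<j}y_iy_j$. These are independent on shell, even for $n=4$: for helicities $(--+)$ and parallel $\wl_i$ one has $y_3=0$, while $y_1/y_2$ varies with the reference spinor of the third leg. All two-derivative rules therefore have
\be\label{V3}
V_3=-\kappa\,(y_1+y_2+y_3)^2+\text{terms containing some $\e_i^2$, $f_i$ or $p_i^2$}.
\ee

We shall also need the difference $\delta V$ of two such vertices on traceless fields. Its terms free of $p_i^2$, $f_2$ and $f_3$ must contain $f_1$. The monomial $f_1z_1e_{23}^2$ is odd under $2\leftrightarrow3$ and cannot occur. Since $z_2=-\e_2\cdot p_1-f_2/2$ and $z_3=\e_3\cdot p_1+f_3/2$, we get
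\begin{align}
\delta V={}&(\e_1\cdot p_1)\,e_{23}\big[u_1(\e_1\cdot p_1)e_{23}+u_2(\e_2\cdot p_1)e_{13}+u_2(\e_3\cdot p_1)e_{12}\big]\nonumber\\
&+\text{terms containing $f_2$, $f_3$ or some $p_i^2$},\label{dV}
\end{align}
with constants $u_1,u_2$. The first line is quadratic in $p_1$.

\section{MHV tree diagrams}\label{sec:mhv}

\emph{Suppose that the polarization vectors of all the legs but one, $r$, lie in a totally null subspace $W$. Then, for any two-derivative rules and in any dimension, every tree diagram with a vertex of valence four or more vanishes, and every cubic diagram equals}
\be\label{closed}
{\cal A}=-i\kappa^{N-2}\,\frac{(\e_r\cdot w)^2}{\prod_e k_e^2}.
\ee
\emph{The product runs over the internal lines. The vector $w$ is obtained by rooting the diagram at $r$, assigning $\e_i$ to each of the other legs, and combining two branches with vectors $u,v$ and momenta $p,p'$ into}
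\be\label{bracket}
[u,v]=(u\cdot p')\,v-(v\cdot p)\,u .
\ee

The proof is an induction on subtrees, based on the index counting familiar from gluon amplitudes \cite{Dixon}. Call a field \emph{adapted} if it is a multiple of $uu$, with $u\in W$ orthogonal to the momentum of the field. That momentum need not be null. The external legs other than $r$ are adapted.

Let $j$ adapted fields enter a vertex. They supply $2j$ vectors of $W$, no two of which can be contracted with each other. Each must then be contracted with one of the two momenta of the vertex, or carry one of the two free indices of the current. So the current vanishes for $j\geq3$.

For $j=2$ all four places are taken, and only the first term of \eqref{V3} contributes. With $\e_1=u$ and $\e_2=v$ we have $y_3=0$ and $y_1+y_2=\e_3\cdot[u,v]$. Hence
\be
J=-\kappa\,[u,v]\,[u,v].
\ee
The vector $[u,v]$ lies in $W$, and
\be
(p+p')\cdot[u,v]=(u\cdot p')(v\cdot p)-(v\cdot p)(u\cdot p')=0 .
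\ee
Thus $J$ is traceless and transverse. The terms $a,b,c,d$ of \eqref{prop} annihilate it, and the new field $\kappa\,[u,v][u,v]/(p+p')^2$ is adapted again. This closes the induction, and contraction with the leg $r$ gives \eqref{closed}.

In the minimal gauge the hypothesis holds whenever $N_-\leq2$: if there is a second negative helicity graviton, we take it to be $r$. The reference spinors of the negative helicity gravitons play no role here. The case $N_+\leq2$ follows by using $\widetilde W$. If all the helicities are equal, any common reference spinor will do. This proves the first result of the Introduction.

It also explains the decoupling found in \cite{Trees}. One side of every internal line supplies a transverse traceless current, diagram by diagram. In a general helicity sector the same is true of any line that has on one side only polarizations in $W$, or only polarizations in $\widetilde W$.

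As a check, take $r=2$ and $w=[\e_1,[\e_5,[\e_3,\e_4]]]$. In the notation of \cite{Trees}, formula \eqref{closed} gives
\be
{\cal A}(1^-,2^-;5^+;3^+,4^+)=-i\kappa^3\,
\frac{(\e_1\cdot p_2)^2(\e_5\cdot p_2)^2\big[(\e_2\cdot\e_4)(\e_3\cdot p_4)-(\e_2\cdot\e_3)(\e_4\cdot p_3)\big]^2}{(p_1+p_2)^2(p_3+p_4)^2},
\ee
which is the expression in Appendix D of that paper. The bracket \eqref{bracket} is the commutator of divergence-free vector fields. Its square is known to give the MHV numerators of GR, as Monteiro and O'Connell showed in the light-cone gauge \cite{Monteiro}. What the argument above adds is that the same expression is the value of each covariant diagram, whatever the coefficients in \eqref{prop} and the off-shell vertices.

\section{Non-MHV tree diagrams}\label{sec:nonmhv}

\emph{Let $n=4$ and $N_\pm\geq3$. For any two-derivative rules, there is a cubic diagram in the minimal gauge that has a triple pole if $c\neq0$, and a double pole if $c=0$ and $d\neq0$.}

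By \eqref{cd}, one of these two cases occurs in UG, whereas the de Donder diagrams of GR have only simple poles. The statement therefore implies the second result of the Introduction.

Pick a positive helicity leg $m\neq N$ and a negative helicity leg $\ell\neq1$. Let $A$ be the set of the other negative helicity legs and $B$ the set of the other positive helicity legs. Each has at least two elements. Join the legs of $A$, one at a time, into a cubic subtree, and attach $m$ to it to form a current $J_L$ of momentum $k$. Form $J_R$ from $B$ and $\ell$ in the same way. The diagram is $-i\,J_L\cdot G(k)\cdot J_R$.

By Section \ref{sec:mhv}, the subtree on $A$ supplies the field $C_A\,w_Aw_A/K_A^2$. Here $w_A\in\widetilde W$ is orthogonal to $K_A=k-p_m$, and $C_A$ collects the couplings and the inner propagators. Likewise $B$ supplies a field built from some $w_B\in W$. Appendix \ref{app:point} constructs on-shell momenta, depending on a parameter $z$, for which $k=zq$ and the quantities
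\be\label{nonzero}
\gamma_L=C_A(\e_m\cdot w_A)^2,\quad \gamma_R=C_B(\e_\ell\cdot w_B)^2,\quad q\cdot p_m,\quad q\cdot p_\ell,\quad p_m\cdot p_\ell
\ee
have finite nonzero limits as $z\to0$. We evaluate the currents there, at small $z\neq0$.

Write $p=p_m$, $\e=\e_m$ and $w=w_A$. Since $q$ lies in both planes, $\e\cdot k=w\cdot k=0$. So $\e$ and $w$ are null vectors orthogonal to all the momenta of the last vertex, and $k^2=p^2=0$. That vertex, contracted with $\e\e$ and $ww$, must then be
\be
(\e\cdot w)^2\big[-\kappa\,pp+\beta_1(pk+kp)+\beta_2\,kk+\beta_3(k\cdot p)\,\eta\big]+\beta_4(k\cdot p)(\e\cdot w)(\e w+w\e).
\ee
The constants $\beta_i$ depend on the rules, but the coefficient of $pp$ is fixed by \eqref{V3}. Using $K_A^2=-2k\cdot p$, and treating the right side in the same way, we find
\be
kJ_L=\tfrac12\gamma_L\,(\kappa\,p_m+\beta k),\qquad kJ_R=-\tfrac12\gamma_R\,(\kappa\,p_\ell-\beta k)
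\ee
for a constant $\beta$. The traces of $J_L$ and $J_R$ are constant multiples of $\gamma_L$ and $\gamma_R$.

The momenta on each side are not all proportional, so $k$ can be varied freely near this point. The coefficient of $1/k^6$ in the diagram is
\be
\tfrac i4\,c\,\kappa^2\,\gamma_L\gamma_R\,(k\cdot p_m)(k\cdot p_\ell),
\ee
which is nonzero if $c\neq0$. If $c=0$, the coefficient of $1/k^4$ is
\be
\tfrac i4\,\gamma_L\gamma_R\,\big[d\,\kappa^2\,p_m\cdot p_\ell+O(z)\big],
\ee
which is nonzero for small $z$ if $d\neq0$. This proves the statement.

\section{Trees with simple poles only}

The previous section leaves open the possibility that the higher poles, summed over all diagrams, amount to a change of the local vertices. With $\Pi=1-\eta\otimes\eta/n$ the traceless projector and $t=kk/k^2-\eta/n$, the propagator \eqref{ugprop} reads
\be
G=\frac1{k^2}\Big[\Pi-\frac{2n}{n-2}\,t\otimes t+\frac{\eta\otimes\eta}{\alpha^2n^2}\Big].
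\ee
The last term is the Weyl gauge mode, which is absent if the Weyl symmetry is used to make $h$ traceless. All the higher poles are in $t\otimes t$. We therefore call \emph{simple-pole rules} any two-derivative rules for a traceless field with $G=\Pi/k^2$, and ask which Einstein amplitudes they can reproduce. Vertices with more than two derivatives would not help, since they only add terms of higher degree in the momenta.

Nonlinear gauges have been used before to simplify the rules of GR \cite{BernGrant,CheungRemmen}, with fields that keep their trace. We shall use them to remove it. Put $g=\eta\,e^{\kappa h}$ and
\be
S_F=S_{GR}+\int d^nx\,F_\m F^\m,\qquad F_\m=\pd^\n h_{\m\n}-\tfrac12\pd_\m\tr h+O(h^2),
\ee
where $F_\m$ is local and has one derivative in each term. The propagator is the de Donder one, $D/k^2$, with $D=1-\eta\otimes\eta/(n-2)$. As usual, the fields $h_P$ solve both $F_\m=0$ and the Einstein equations, and the tree amplitudes are those of GR \cite{DeWitt}. Let $\widehat S_F$ be the restriction of $S_F$ to traceless $h$. It is the action of UG plus a local term, and its propagator is $\Pi/k^2$.

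The following criterion will be used twice. \emph{Let ${\cal F}$ be a family of sets of external legs, closed under taking subsets, such that every channel has at least one side in ${\cal F}$. If the fields of $S_F$ obey $\tr h_P=0$ for all $P\in{\cal F}$, then $\widehat S_F$ gives the Einstein amplitude.}

To prove it, write $D=\Pi+\beta\,\eta\otimes\eta$ and give each channel its own coefficient $\beta$. The amplitude is affine in the coefficient of the channel $P|P^c$, with slope proportional to $\tr J_P\tr J_{P^c}$. Assign to each channel a side $P\in{\cal F}$ of least size, and set the coefficients to zero one at a time, in order of decreasing $|P|$. When the turn of $P$ comes, the channels inside $P$ are still untouched. Hence $\tr J_P\propto\tr h_P=0$, and the amplitude does not change. At the end we have the rules of $\widehat S_F$.

\subsection{Four and five gravitons}

For traceless $h$ the determinant of $g$ is constant, and
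\be
R=-\pd_\m\pd_\n g^{\m\n}+g^{\m\n}\Gamma^\alpha_{\m\beta}\Gamma^\beta_{\n\alpha}.
\ee
Its quadratic part is
\be
\kappa^2\Big[-\tfrac12\pd_\m\pd_\n(h^{\m\alpha}h_\alpha^\n)+\tfrac12\pd_\alpha h_{\m\beta}\,\pd^\beta h^{\m\alpha}-\tfrac14\pd_\alpha h\cdot\pd^\alpha h\Big].
\ee
On transverse on-shell waves the first two terms cancel, and the third equals $-\frac18\kappa^2\Box(h\cdot h)$. For a pair of external legs, the equation $R=0$ is thus the bilinear part of
\be
\pd^\m\pd^\n h_{\m\n}-\Box\tr h-\tfrac\kappa8\,\Box(h\cdot h)=0 .
\ee
Now choose
\be
F_\m=\pd^\n h_{\m\n}-\tfrac12\pd_\m\tr h-\tfrac\kappa8\,\pd_\m(h\cdot h).
\ee
Subtracting the two equations $\pd^\m F_\m=0$ and $R=0$ gives $\tr h_{ij}=0$ for every pair of legs. When $N\leq5$ each channel has a side with two legs, so the criterion applies.

Therefore \emph{these simple-pole rules give all the Einstein tree amplitudes with $N\leq5$, for arbitrary polarizations and in any dimension}. A two-graviton current is a single diagram, so the agreement with $S_F$ holds diagram by diagram.

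\subsection{Six gravitons}\label{sec:six}

Consider any simple-pole rules that give the Einstein four-point amplitude for all transverse traceless polarizations. We shall show that their six-point amplitude is wrong.

Some algebra at $k^2=0$ is needed first. Choose a null vector $\bar k$ with $k\cdot\bar k=1$. A symmetric tensor with $kT=Xk$ can be written as
\be\label{decomp}
T=T_\perp+X(k\bar k+\bar kk)+k\zeta+\zeta k,\qquad k\cdot\zeta=0,
\ee
where $T_\perp$ lives in the $n-2$ directions orthogonal to $k$ and $\bar k$. Let $T^{\rm ph}$ be the traceless part of $T_\perp$. It carries the same information as the contractions of $T$ with physical polarizations. For two such tensors, $T\cdot T'=T_\perp\cdot T'_\perp+2XX'$ and $\tr T=\tr T_\perp+2X$. It follows that
\begin{align}
T\cdot D\cdot T'&=T^{\rm ph}\cdot T'^{\rm ph}&&\text{if $X=X'=0$},\label{cons}\\
T\cdot T'&=T^{\rm ph}\cdot T'^{\rm ph}+\frac{2n}{n-2}\,XX'&&\text{if $\tr T=\tr T'=0$}.\label{trless}
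\end{align}

Let $\widehat J$ be the traceless current of two or three on-shell gravitons in the simple-pole rules, at $k^2=0$. Its contraction with a transverse traceless tensor is an Einstein amplitude, by hypothesis. In particular it vanishes on $k\zeta+\zeta k$ when $k\cdot\zeta=0$. Hence
\be
k\widehat J=Xk ,
\ee
and $\widehat J^{\rm ph}$ is the same as in GR, where the current is conserved. Comparing \eqref{cons} with \eqref{trless} in the channel $k=p_1+p_2+p_3$ gives
\be\label{residue}
\mathop{\rm Res}_{k^2=0}\big(M_6-M_6^{GR}\big)=-\frac{2n}{n-2}\,X(1,2,3)\,X(4,5,6).
\ee

The function $X$ depends on the vertices, but its soft limit does not. Take three null momenta, pairwise non-proportional, that add up to zero. Approach them with $k=\tau k_0$, where $k_0$ is a generic null vector, keeping the polarizations finite. Appendix \ref{app:soft} proves that
\be\label{soft}
\lim_{\tau\to0}X(1,2,3)=\frac{n-2}{4n}\,\kappa\,M_3(1,2,3).
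\ee
Doing this on both sides of \eqref{residue}, we obtain
\be\label{error}
\lim_{\tau\to0}\;\mathop{\rm Res}_{k^2=0}\big(M_6-M_6^{GR}\big)=-\frac{n-2}{8n}\,\kappa^2\,M_3(1,2,3)\,M_3(4,5,6).
\ee
The two triples can be chosen with $M_3\neq0$ and in generic relative position. For small $\tau\neq0$ no other propagator is then on shell, and the residue is nonzero. Thus \emph{no simple-pole rules give all the Einstein tree amplitudes with $N\leq6$}.

The minimal gauge does not avoid the error. Take the triples $(1^-,2^-,4^+)$, with parallel $\wl$'s, and $(3^-,5^+,6^+)$, with parallel $\l$'s. All the polarizations are finite there, and both three-point amplitudes are nonzero.

The error then spreads to every sector with $N_\pm\geq3$. Split a positive helicity leg other than $N$ into two positive helicity legs $i,j$, with $\l_i=\l_j$. By Section \ref{sec:mhv}, their field is the same as in GR. The residue of this field at $(p_i+p_j)^2=0$ is a nonzero multiple of the minimal gauge polarization of the original leg, because $[\e_i,\e_j]\propto[ij]\,\l_1(\wl_i+\wl_j)$. So the residue of the new difference $M-M^{GR}$ is a nonzero multiple of the old difference. A negative helicity leg other than $1$ is split in the conjugate way, and induction completes the proof of the third result of the Introduction.

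Formula \eqref{error} also applies to two triples $(-++)$ with generic reference spinors. Even for MHV amplitudes, then, the decoupling of the higher poles depends on the choice of reference spinors.

\subsection{A chiral gauge}

The vertices have so far been built from $\eta$ alone. In four dimensions one can go beyond MHV by allowing the Levi-Civita tensor. Let $e=\exp(\kappa h/2)$ be the symmetric tetrad. Let $A^{ab}_\m$ be the chiral half of its spin connection that is specified in Appendix \ref{app:sd}, and define
\be
U^\m=4\,(\det e)\,e^\m_a e^\n_b\,A_\n^{ab},\qquad F^\m=\frac1\kappa\,U^\m+\frac12\,\pd^\m\tr h .
\ee
\emph{With this $F^\m$, the action $\widehat S_F$ gives every Einstein tree amplitude with $N_-\leq3$, provided that the positive helicity gravitons share a reference spinor.} This includes all the MHV and next-to-MHV (NMHV) amplitudes in the minimal gauge.

The proof rests on a standard identity of the chiral formulation of GR \cite{Plebanski77,MasonSkinner,Krasnov}. By the first Bianchi identity, $R$ is twice the trace of the curvature of $A$. Integrate by parts the term with a derivative of $A$. The absence of torsion turns the resulting derivative of $(\det e)\,e^\m_{[a}e^\n_{b]}$ into the spin connection. Only its half $A$ survives the contraction with $A$, since the two chiral halves commute. Hence
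\be\label{chiralid}
(\det e)\,R=\pd_\m U^\m+Q(A,A),
\ee
where $Q$ is a quadratic form whose coefficients are algebraic in the tetrad.

No parity-odd vector is linear in $h$ and of first order in derivatives. So \eqref{chiralid} fixes the linear part of $U^\m$ to be $\kappa(\pd_\n h^{\m\n}-\pd^\m\tr h)$, and $F^\m$ is an admissible gauge function. The fields $h_P$ obey $F^\m=0$ and $R=0$, and therefore
\be
\frac\kappa2\,\Box\tr h=Q(A,A).
\ee
Appendix \ref{app:sd} shows that the multilinear term $A_P$ vanishes when $P$ contains only positive helicity gravitons. If $P$ contains at most one negative helicity graviton, one of the two factors $A$ in each term of $Q$ is of this kind. Thus $\tr h_P=0$ for all such $P$. When $N_-\leq3$, every channel has a side with at most one negative helicity graviton. The criterion applies, and the fourth result follows.

\section{Conclusions}

The diagram by diagram equality found in \cite{Trees} extends to any number of gravitons in the MHV and conjugate MHV sectors. In the minimal gauge it fails in every sector beyond them. Its origin is that all the polarizations but one lie in a null plane, which makes every current flowing towards the remaining leg transverse and traceless.

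For arbitrary polarizations, the higher poles of UG can be exchanged for local parity-even vertices through five gravitons, but not through six. The obstruction \eqref{soft} comes from the trace of the gravitational current, which no such change of the vertices can remove in the soft limit. A chiral gauge removes the trace of the currents that carry a single negative helicity graviton, and this is enough for all NMHV amplitudes.

All these results concern tree diagrams. We have not excluded that some special momentum dependent reference spinors, other than those of the minimal gauge, do better in the non-MHV sectors. Nor have we determined whether $N_-\leq3$ is the most that chiral rules can reach.

\appendix

\section{Kinematics for the non-MHV diagram}\label{app:point}

Choose null momenta for the legs in $A\cup\{m\}$ that add up to zero. If there are three of them, take the $\wl$'s parallel and the $\l$'s pairwise independent. If there are more, take them generic. Do the same for $B\cup\{\ell\}$, with the roles of $\l$ and $\wl$ exchanged. Apply a generic complex Lorentz transformation to the second set, so that all the brackets between the two sets are nonzero. Finally perform the shift \cite{BCFW}
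\be
\wl_1\to\wl_1+z\wl_N,\qquad \l_N\to\l_N-z\l_1 .
\ee
All the momenta stay null, and the two sets now add up to $\pm zq$.

The polarizations are finite and independent of $z$. The products $q\cdot p_m\propto\langle1m\rangle[Nm]$, $q\cdot p_\ell\propto\langle1\ell\rangle[N\ell]$ and $p_m\cdot p_\ell$ are nonzero. Inner propagators occur in $C_A$ only if $|A|\geq3$, and then they are finite and nonzero at $z=0$.

The vector $w_A$ does not depend on $z$, because $q$ is orthogonal to $\widetilde W$. We show that it is nonzero by working at $z=0$ and adding one leg at a time. Let $w_T\neq0$ belong to a proper subset $T$ of $A$, with momentum $K_T$. The momentum $K_T$ is either non-null or a single $p_i$, whose $\l_i$ is independent of the other $\l$'s in $A$. As $\wl_N$ is generic, $\langle j|K_T|N]\neq0$ for the next leg $j$. Since $w_T\in\widetilde W$ is orthogonal to $K_T$, it is proportional to $(K_T|N])\,\wl_N$. Then $w_T\cdot p_j\neq0$, and $w_T$ and $\e_j$ are linearly independent. By \eqref{bracket}, $[w_T,\e_j]\neq0$.

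At the last step $K_A=-p_m$, so that $w_A\propto\l_m\wl_N$ and $\e_m\cdot w_A\propto[mN]\neq0$. The argument for $B$ is the conjugate one. This establishes the claim made about \eqref{nonzero}.

\section{The soft limit of the three graviton current}\label{app:soft}

We prove \eqref{soft} by comparing the simple-pole current with a current of GR. As in Low's theorem \cite{Low}, conservation will fix the part that is not determined by the poles. The limit is a relative of the soft dilaton theorems \cite{Dilaton}.

We work near the limiting configuration, on the manifold of three null momenta with transverse traceless polarizations $h_i$. \emph{Regular} means analytic there. Since the $p_i$ are pairwise non-proportional, $k=p_1+p_2+p_3$ can be varied freely, and curves with $k=\tau k_0$ exist for every $k_0$. For $\{i,j,l\}=\{1,2,3\}$ put $p'=p_j+p_l$ and $s=p'^2$. The hypersurface $s=0$ is smooth, so a regular function that vanishes on it is $s$ times a regular function. Along the curve, $s=-2\tau\,k_0\cdot p_i$ is of order $\tau$.

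\subsection*{The two graviton fields}

Let $\widehat J_{jl}$ be the simple-pole current and $J_{jl}$ the conserved current of GR, with $g=\eta+\kappa h$. By \eqref{dV}, at $s=0$ we have $\widehat J_{jl}=\Pi(J_{jl}+p'v+vp')$ with $v$ a polynomial vector. So $p'\widehat J_{jl}=X(j,l)\,p'$, where $X(j,l)$ is a scalar polynomial of degree two in the momenta. The only possibility at $s=0$ is
\be
X(j,l)=x\,(\e_j\cdot\e_l)(\e_j\cdot p_l)(\e_l\cdot p_j),
\ee
with $x$ a constant. The four-point analogue of \eqref{residue} vanishes by hypothesis, so $X(1,2)X(3,4)=0$. Take $\langle12\rangle=[34]=0$ in a four-dimensional subspace, with helicities $(++--)$ and generic reference spinors. Both monomials are then nonzero, and we conclude that $x=0$.

The field $\widehat h_{jl}=-\widehat J_{jl}/s$ is therefore traceless, and its divergence $p'\widehat h_{jl}$ is regular. Moreover, at $s=0$ the tensor $J_{jl}-\widehat J_{jl}$ is conserved and has no physical part. In \eqref{decomp} it has $X=0$ and $T_\perp=\rho\,(\eta-k\bar k-\bar kk)$, with $p'$ in the role of $k$. Putting $\xi=\zeta-\rho\bar k$ and extending off $s=0$, we get
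\be
J_{jl}-\widehat J_{jl}=p'\xi+\xi p'-(p'\cdot\xi)\,\eta+s\,Y,
\ee
with $\xi$ and $Y$ regular. The de Donder solution of the second order Einstein equations is then
\be
-\frac{D\cdot J_{jl}}{s}=\widehat h_{jl}-\frac{p'\xi+\xi p'}{s}-D\cdot Y .
\ee
The middle term is a linear gauge transformation. Hence $h_{jl}=\widehat h_{jl}-D\cdot Y$ solves the second order Einstein equations too, and it differs from $\widehat h_{jl}$ by a regular term.

\subsection*{The trace of the Einstein current}

Insert $h=\sum h_i+\sum h_{jl}$ into
\be
E^{\m\n}=\frac{\delta S_{GR}}{\delta h_{\m\n}}=\frac2\kappa\sqrt{|g|}\,\big(R^{\m\n}-\tfrac12g^{\m\n}R\big),
\ee
and keep only the terms that are at most linear in each wave. The terms with one or two waves vanish. Call $J$ the term with all three. The Bianchi identity gives $kJ=0$. Contracting $E^{\m\n}$ with $g_{\m\n}$ gives
\be
\tr J=\frac{n-2}2\,\kappa\,{\cal L}_{123},\qquad {\cal L}=-\frac2{\kappa^2}\sqrt{|g|}\,R,
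\ee
where ${\cal L}_{123}$ is the trilinear part of the density, total derivatives included.

The cubic part of ${\cal L}$, evaluated on $h_1,h_2,h_3$, tends to $M_3$. The quadratic part, evaluated on $h_i$ and $h_{jl}$, has the Bose symmetric form
\be
(h_i\cdot h_{jl})\big[\alpha_1\,p_i\cdot p'+\alpha_2(p_i^2+p'^2)\big]+\alpha_3\,(p'h_i)\cdot(p_ih_{jl})+\dots
\ee
The omitted terms contain the trace or the divergence of $h_{jl}$, which are regular, multiplied by $p'h_i=kh_i=O(\tau)$. They tend to zero. So does the $\alpha_3$ term, since $p_ih_{jl}=kh_{jl}-p'h_{jl}$ is bounded.

For opposite off-shell momenta the density must reduce to the kinetic term, which fixes $2\alpha_2-\alpha_1=1$. At $k^2=0$ we have $p_i\cdot p'=-s/2$, so the first term equals $\frac s2\,h_i\cdot h_{jl}$. This tends to $-\frac12\,h_i\cdot\widehat J_{jl}=-\frac12M_3$. There are three choices of $i$, and therefore
\be\label{trJ}
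\lim_{\tau\to0}\tr J=\frac{n-2}2\,\kappa\,\Big(1-\frac32\Big)M_3=-\frac{n-2}4\,\kappa\,M_3 .
\ee

\subsection*{Comparison of the two currents}

Let $\widehat J$ be the three-graviton current of the simple-pole rules, and put $\Delta=\widehat J-\Pi\cdot J$. The quartic vertices and the differences $h_{jl}-\widehat h_{jl}$ contribute regular terms. Hence
\be
\Delta=\sum_i\delta V(\,\cdot\,,h_i,\widehat h_{jl})+\text{regular}.
\ee
Use \eqref{dV}, with the free leg, of momentum $-k$, as leg 1. Its first line is $O(\tau^2)\,\widehat h_{jl}=O(\tau)$. The remaining terms either vanish or contain $s\,\widehat h_{jl}$ or $p'\widehat h_{jl}$, and are regular. So $\Delta$ tends to a traceless tensor $\Delta_0$ that does not depend on $k_0$.

On the other hand, $k\widehat J=Xk$ and $kJ=0$ imply
\be
k_0\Delta=\Big(X+\frac1n\tr J\Big)k_0 .
\ee
Every generic null vector is thus an eigenvector of $\Delta_0$. This forces $\Delta_0$ to be proportional to $\eta$, and hence to vanish. Consequently $X+\tr J/n\to0$, and \eqref{trJ} gives \eqref{soft}.

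\section{Positive helicity gravitons in the chiral gauge}\label{app:sd}

Let $W$ be the null plane defined by the common reference spinor. Choose coordinates $x^a,y_a$, with $a=1,2$, such that the flat metric is $2\,dx^ady_a$ and $W$ is spanned by $\pd_a=\pd/\pd x^a$. Consider
\be
h=h^{ab}\,dy_a\,dy_b,\qquad h^{ab}=\varepsilon^{ac}\varepsilon^{bd}\,\pd_c\pd_d\phi,\qquad \Box\phi=\kappa\det(\pd_a\pd_b\phi).
\ee
The last equation is Pleba\'nski's second heavenly equation \cite{Plebanski75}. The plane waves of its linearization are the positive helicity gravitons with polarization in $W$. For generic momenta they generate a unique multilinear solution \cite{Rosly}.

As a matrix, $h$ is traceless and squares to zero. Hence $g=\eta+\kappa h$, and the symmetric tetrad is
\be
\theta_a=dy_a,\qquad \theta^a=dx^a+\frac\kappa2\,h^{ab}dy_b .
\ee
The forms $\theta_1\wedge\theta_2$, $\theta^a\wedge\theta_a$ and $\theta^1\wedge\theta^2$ span the two-forms of one chirality, which is the same for all reference spinors. We take $A$ to be the half of the spin connection that acts on them. The first two forms equal $dy_1\wedge dy_2$ and $dx^a\wedge dy_a$, while
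\be
d(\theta^1\wedge\theta^2)=-\frac\kappa4\,\pd_a\big[\Box\phi-\kappa\det(\pd_b\pd_c\phi)\big]\,dx^a\wedge dy_1\wedge dy_2=0 .
\ee
The connection $A$ is determined linearly by the exterior derivatives of these three forms, so $A=0$. The metric is then Ricci flat, and $F^\m=0$. This solution therefore satisfies the equations of $S_F$. Those equations determine the multilinear terms uniquely, and we conclude that $A_P=0$ for every set $P$ of positive helicity gravitons.

\end{document}
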